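\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Einit}{E_{\mathrm{init}}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
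\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\allowdisplaybreaks

\begin{document}
\title[Semi-explicit integration without weak coupling]{Semi-explicit integration of arbitrary order\\ for poroelasticity of any coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the weak coupling condition from semi-explicit time stepping for linear poroelasticity and, more generally, for elliptic--parabolic problems. For every order $k\ge2$ and every coupling strength $\omega$, we construct a scheme with one elasticity solve and one flow solve per step. For all step sizes $\tau$, its error is at most $C_k(\sqrt{1+\omega}\,\tau)^k$ times a norm of the solution. The new ingredient is a damped recursive extrapolation of the pressure. A matching lower bound shows that no decoupled method has a better worst-case dependence on $\omega$. For isotropic poroelasticity, a stabilized variant has an error constant that is independent of all material parameters.
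\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is decoupled time stepping of high order for linear poroelasticity~\cite{Bio41,Sho00}, where an elliptic equation for the displacement interacts with a parabolic equation for the pressure. Implicit schemes converge for all material parameters, but they lead to one large system in each step. Splitting iterations such as the fixed-stress method~\cite{KTJ11,MW13} avoid this system at the price of an inner loop, whose length increases with the required accuracy~\cite{AMuU24}.

\emph{Semi-explicit} schemes have no inner loop. They insert an extrapolated pressure into the elliptic equation, so that the two equations are solved once and one after the other. The first-order scheme was analyzed in~\cite{AMU21}. Our starting point is the second-order scheme of Altmann, Maier, and Unger~\cite{AMU24}, which they prove to converge if the coupling strength $\omega$ is at most $1/5$. The admissible range has since been determined. For the backward differentiation formula (BDF) of order $k$, it is
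\begin{equation}\label{eq:weak}
  \omega\le \frac1{2^k-1};
\end{equation}
see Altmann, Mujahid, and Unger~\cite{AMuU26a} for $k\le3$ and Akrivis, Chen, and Yu~\cite{ACY26} for $k\le 6$, including the necessity of~\eqref{eq:weak}. The same bound appears for Runge--Kutta methods~\cite{AMuU26b}. It is a serious restriction: the values of $\omega$ listed for rocks in~\cite{AMU24} range from $0.09$ to $1$, and $\omega$ tends to infinity with the Biot modulus.

Several ways around~\eqref{eq:weak} are known for orders one and two. Altmann and Deiml~\cite{AD23,AD24} treat any $\omega$ by a prescribed number of inner steps, which grows with $\omega$. Other approaches use the particular structure of Biot's model. They include the first-order explicit fixed-stress scheme analyzed in~\cite{HGR25}, the second-order partitioned methods of~\cite{Lee19}, and the second-order predictor--corrector methods of~\cite{ZZCS26}, whose analysis needs a sufficiently large ratio of the Lam\'e coefficients. We are not aware of a non-iterative scheme of order three or more that has been shown to converge for all material parameters, nor of one of order two for general elliptic--parabolic problems.

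We show here that~\eqref{eq:weak} is a property of the Lagrange extrapolation and not of semi-explicit time stepping. We obtain the following results.
\begin{itemize}
\item For every $k\ge2$ and every $\omega>0$, we give a semi-explicit scheme with error $\cO\big((\sqrt{1+\omega}\,\tau)^k\big)$; see Theorem~\ref{thm:main}. It needs neither inner iterations nor stabilization nor a step size restriction. Its coefficients are explicit functions of $\omega$, and the hidden constant depends only on $k$. For $k\le6$, it differs from the known schemes only in the extrapolation.
\item The factor $(\sqrt{1+\omega})^k$ is optimal among all decoupled methods; see Theorem~\ref{thm:lower}. In the worst case, up to $\sqrt{1+\omega}$ inner iterations per step gain at most a constant factor at equal cost.
\item For isotropic poroelasticity, an additional fixed-stress term replaces $\sqrt{1+\omega}$ by a constant that depends only on the domain; see Corollary~\ref{cor:robust}.
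\end{itemize}

Some of our tools have a history in other settings. Rosales, Seibold, Shirokoff, and Zhou~\cite{RSSZ17} enlarge the region of unconditional stability of implicit--explicit multistep methods by moving characteristic roots towards $1$, and our damping is of this kind. Opening a slit domain by a square root is familiar from the gain margin problem of control theory~\cite{Tan80}. Stability proofs by generating functions go back to~\cite{Lub91,LO95} and were applied to semi-explicit schemes in~\cite{AMuU26b}. The lower bound adapts the chain examples of convex optimization~\cite{Nes04,AS15}.

\subsection*{Notation}
Throughout, $a\lesssim b$ means $a\le Cb$ with a constant $C$ that depends \emph{only on the order $k$}, and $a\simeq b$ means $a\lesssim b\lesssim a$. For sequences, we set $\Delta y^n\coloneqq y^{n-1}$ and $D\coloneqq1-\Delta$. We identify $(y^n)_{n\ge0}$ with the power series $\sum_n y^n\zeta^n$, so that $\Delta$ becomes multiplication by $\zeta$. For scalar series, $|y|_1\coloneqq\sum_n|y^n|$.

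\section{Poroelastic Equations}\label{sec:model}
On a bounded, connected Lipschitz domain $\Omega$ in $\R^2$ or $\R^3$, the displacement $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:biot}
  -\nabla\cdot\sigma(u)+\alpha\nabla p=f,\qquad
  \partial_t\Big(\alpha\nabla\cdot u+\frac1M\,p\Big)-\nabla\cdot\Big(\frac\kappa\nu\nabla p\Big)=g
\end{equation}
for $0<t\le T$, with homogeneous Dirichlet conditions and a given $p(0)$. The stress is $\sigma(u)=\mu(\nabla u+\nabla u^T)+\lambda(\nabla\cdot u)\id$. The coefficients are constant, with $\lambda\ge0$ and $\mu,\alpha,M,\kappa,\nu>0$.

\subsection{Abstract formulation}\label{sec:abstract}
Let $\V$, $\Q$, and $\cH$ be real Hilbert spaces with $\Q$ continuously and densely embedded in $\cH$. Let $a$, $b$, and $c$ be symmetric, bounded, and elliptic bilinear forms on $\V$, $\Q$, and $\cH$, respectively, and let $d$ be a bounded bilinear form on $\V\times\cH$. With the associated operators $\cA,\cB,\cC,\cD$, we consider
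\begin{equation}\label{eq:abstract}
  \cA u-\cD^*p=f\quad\text{in }\V^*,\qquad
  \cD\dot u+\cC\dot p+\cB p=g\quad\text{in }\Q^*.
\end{equation}
System~\eqref{eq:biot} corresponds to $\V=H_0^1(\Omega)^{\dim\Omega}$, $\Q=H^1_0(\Omega)$, $\cH=L^2(\Omega)$, and
\begin{align*}
  a(u,v)&=\mu(\nabla u,\nabla v)+(\mu+\lambda)(\nabla\cdot u,\nabla\cdot v), &
  b(p,q)&=\tfrac\kappa\nu(\nabla p,\nabla q),\\
  c(p,q)&=\tfrac1M(p,q), & d(u,q)&=\alpha(\nabla\cdot u,q),
\end{align*}
where $(\cdot,\cdot)$ is the inner product of $L^2$.

We write $\|\cdot\|_a$, $\|\cdot\|_b$, $\|\cdot\|_c$ for the induced norms and set $\cM\coloneqq\cD\cA^{-1}\cD^*$ and $\cE\coloneqq\cC+\cM$. These operators define
\[
  \|q\|_m\coloneqq\langle\cM q,q\rangle^{1/2}=\|\cA^{-1}\cD^*q\|_a=\sup_{v\ne0}\frac{d(v,q)}{\|v\|_a},\qquad
  \|q\|_\cE^2\coloneqq\|q\|_c^2+\|q\|_m^2 .
\]
The norm dual to $\|\cdot\|_\cE$ is denoted by $\|\cdot\|_*$. By the Cauchy--Schwarz inequality,
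\begin{equation}\label{eq:dual}
  \|\cD v\|_*\le\|v\|_a,\qquad \|\cC q\|_*,\ \|\cM q\|_*,\ \|\cE q\|_*\le\|q\|_\cE .
\end{equation}
As \emph{coupling strength}, we may take any number $\omega>0$ such that
\begin{equation}\label{eq:omega}
  \|q\|_m^2\le\omega\,\|q\|_c^2\quad\text{for all }q\in\cH,
  \qquad\text{and we set}\qquad \Lambda\coloneqq\sqrt{1+\omega}.
\end{equation}
Such a number always exists, since $d$ is bounded. For~\eqref{eq:biot}, the inequality $\|\nabla\cdot v\|_{L^2}\le\|\nabla v\|_{L^2}$ on $\V$ gives
\begin{equation}\label{eq:korn}
  (2\mu+\lambda)\,\|\nabla\cdot v\|_{L^2}^2\le\|v\|_a^2\le(2\mu+\lambda)\,\|\nabla v\|_{L^2}^2 .
\end{equation}
Hence $\omega=\alpha^2M/(2\mu+\lambda)$ is admissible, and so is the larger value $\alpha^2M/(\mu+\lambda)$ used in~\cite{AMU24}.

\subsection{Spatial discretization}
We only study the error in time. A conforming Galerkin discretization of~\eqref{eq:abstract} is again of the form~\eqref{eq:abstract}, and~\eqref{eq:omega} persists because the supremum defining $\|q\|_m$ is taken over a smaller space. Theorem~\ref{thm:main} therefore applies to the semi-discrete system as well, with the same constant.

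\subsection{Temporal discretization under weak coupling}\label{sec:known}
Let $\tau=T/N$, $t^n=n\tau$, $f^n=f(t^n)$, and $g^n=g(t^n)$. The schemes of~\cite{AMU21,AMU24,AMuU26a,ACY26} read
\begin{equation}\label{eq:known}
  \cA u^n-\cD^*\hat p^n=f^n,\qquad
  \tfrac1\tau\,\delta(\Delta)\big(\cD u^n+\cC p^n\big)+\cB p^n=g^n,
\end{equation}
where $\delta$ generates BDF-$k$ and $\hat p^n=p^n-D^kp^n$ is the Lagrange extrapolation. For $k=2$, this is $\hat p^n=2p^{n-1}-p^{n-2}$. We keep~\eqref{eq:known} and change $\hat p^n$.

\section{Semi-explicit Integration Schemes of Arbitrary Order}\label{sec:scheme}
From now on, $k\ge2$ is fixed. We specify the discrete derivative and the extrapolation, and then state the convergence result.

\subsection{Discrete derivatives}
We use the polynomial
\begin{equation}\label{eq:delta}
  \delta(\zeta)\coloneqq(1-\zeta)\,\eta(\zeta),\qquad
  \eta(\zeta)\coloneqq\sum_{j=1}^k\frac1j\,\varphi(\zeta)^{j-1}.
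\end{equation}
For $k\le6$, we take $\varphi(\zeta)=1-\zeta$, which gives BDF-$k$. For $k\ge7$, BDF-$k$ is unstable, and we take
\[
  \varphi(\zeta)=(1-\zeta)\big(1-(1-Z(\zeta))^k\big),\qquad
  Z(\zeta)=\frac{1+\zeta}{2L}\sum_{j=0}^{L-1}\zeta^j,\qquad L=2^{k+2}.
\]
Let $\ell\ge k$ be the degree of $\delta$. Multistep methods of any order that are $A(\alpha)$-stable are known~\cite{GS78}, but we need the following more specific properties. They are verified in Appendix~\ref{app}.

\begin{lemma}[discrete derivative]\label{lem:delta}
We have $\delta(0)>0$ and $\delta(\ee^{-z})=z+\cO(z^{k+1})$ as $z\to0$. There is $\vartheta<\pi$, depending only on $k$, such that for $\zeta=\ee^{-\ii\xi}$ with $0<\xi\le\pi$,
\[
  |\delta(\zeta)|\simeq\xi,\qquad 0\le\arg\delta(\zeta)\le\vartheta,\qquad\text{and}\qquad
  \arg\delta(\zeta)\le\tfrac{2\pi}3\ \text{ if }\xi\le\tfrac12 .
\]
\end{lemma}

\subsection{Damped extrapolation}
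Consider an extrapolation $\hat p=\gamma(\Delta)p$ with a rational function $\gamma$. It is explicit if $\gamma(0)=0$, and it has order $k$ if $1-\gamma(\zeta)=\cO((1-\zeta)^k)$. Eliminating $u^n$ from~\eqref{eq:known} gives a recursion with the symbol
\begin{equation}\label{eq:K}
  \cK(\zeta)\coloneqq\delta(\zeta)\big(\cC+\gamma(\zeta)\cM\big)+\tau\cB .
\end{equation}
Scalar problems with small $\tau\cB$ show that $1+\omega\gamma$ has to omit the half-line $(-\infty,0]$ in the open unit disk. The Lagrange extrapolation has $\gamma(-1)=1-2^k$, which explains~\eqref{eq:weak}. By the open mapping theorem at $\zeta=0$, no single $\gamma$ works for all $\omega$.

A function omits $(-\infty,0]$ if it is the square of a function with positive real part. Guided by this observation, we define
\begin{equation}\label{eq:theta}
  \rho\coloneqq\frac{\Lambda-1}{\Lambda+1},\qquad
  \theta_j\coloneqq\frac{2^j\Lambda-1}{2^j\Lambda+1},\qquad
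  \Theta(\zeta)\coloneqq\prod_{j=1}^k(1-\theta_j\zeta),\qquad
  X(\zeta)\coloneqq\frac{(1-\zeta)^k}{\Theta(\zeta)}
\end{equation}
and
\begin{equation}\label{eq:gamma}
  \gamma\coloneqq(1-X)(1-\rho X),\qquad h\coloneqq1-(1-\Lambda^{-1})X .
\end{equation}
Then $\gamma$ is explicit and of order $k$. Since $\Lambda h-1=(\Lambda-1)(1-X)$ and $\Lambda h+1=(\Lambda+1)(1-\rho X)$, we have the identity
\begin{equation}\label{eq:square}
  1+\omega\gamma=\Lambda^2h^2 .
\end{equation}
The function $X$ is the product of the factors
\begin{equation}\label{eq:chi}
  \chi_j(\zeta)\coloneqq\frac{1-\zeta}{1-\theta_j\zeta}=1-\frac{(1-\theta_j)\zeta}{1-\theta_j\zeta},\qquad j=1,\dots,k.
\end{equation}
As $|\chi_j|_1=2$ and $1-\theta_j\simeq\Lambda^{-1}$, it follows that
\begin{equation}\label{eq:l1}
  |\Theta|_1+|X|_1+|\gamma|_1\lesssim1,\qquad |1/\Theta|_1\lesssim\Lambda^k .
\end{equation}

\subsection{Semi-explicit integration scheme}
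Let $p^0,\dots,p^{\ell-1}\in\Q$ be given. For $j<\ell$, we set $\check p^j=\hat p^j=p^j$ and $u^j=\cA^{-1}(f^j+\cD^*p^j)$. For $n=\ell,\dots,N$, we compute $\check p^n$, $\hat p^n$, $u^n$, and $p^n$, in this order, from
\begin{subequations}\label{eq:scheme}
\begin{align}
  \Theta(\Delta)(p^n-\check p^n)&=D^kp^n,\label{eq:scheme:a}\\
  \Theta(\Delta)(\check p^n-\hat p^n)&=\rho\,D^k\check p^n,\label{eq:scheme:b}\\
  \cA u^n-\cD^*\hat p^n&=f^n,\label{eq:scheme:c}\\
  \tfrac1\tau\,\delta(\Delta)\big(\cD u^n+\cC p^n\big)+\cB p^n&=g^n.\label{eq:scheme:d}
\end{align}
\end{subequations}
The unknown $p^n$ cancels in~\eqref{eq:scheme:a}. The first two lines are thus linear combinations of known vectors, and a step costs one solve with $\cA$ and one with $\delta(0)\cC+\tau\cB$. For $k=2$, these two lines are
\begin{align*}
  \check p^n&=2p^{n-1}-p^{n-2}-(\theta_1+\theta_2)(p^{n-1}-\check p^{n-1})+\theta_1\theta_2\,(p^{n-2}-\check p^{n-2}),\\
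  \hat p^n&=\check p^n-\rho\,D^2\check p^n-(\theta_1+\theta_2)(\check p^{n-1}-\hat p^{n-1})+\theta_1\theta_2\,(\check p^{n-2}-\hat p^{n-2}).
\end{align*}
Replacing $\rho$, $\theta_1$, and $\theta_2$ by zero gives back the scheme of~\cite{AMU24}.

We measure the regularity of the solution and the starting error by
\begin{align*}
  R&\coloneqq\|u^{(k)}(0)\|_a+\|p^{(k)}(0)\|_\cE+\int_0^T\big(\|u^{(k+1)}\|_a+\|p^{(k+1)}\|_\cE\big)\dd t,\\
  \Einit&\coloneqq\max_{0\le j<\ell}\|p(t^j)-p^j\|_\cE .
\end{align*}
No factor $\omega$ is hidden in $R$, since $\|p^{(j)}\|_m=\|u^{(j)}-\cA^{-1}f^{(j)}\|_a$.

\begin{theorem}[Convergence for any coupling strength]\label{thm:main}
Let $k\ge2$ and let $\omega>0$ satisfy~\eqref{eq:omega}. Assume that the solution of~\eqref{eq:abstract} satisfies $u\in W^{k+1,1}(0,T;\V)$ and $p\in W^{k+1,1}(0,T;\cH)\cap C([0,T];\Q)$. Then, for every $N\ge\ell$, scheme~\eqref{eq:scheme} satisfies
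\begin{multline}\label{eq:main}
  \max_{\ell\le n\le N}\Big(\|u(t^n)-u^n\|_a+\|p(t^n)-p^n\|_c\Big)
  +\Big(\tau\sum_{n=\ell}^N\|p(t^n)-p^n\|_b^2\Big)^{1/2}\\
  \le C_k\,\Lambda^k\,\big(\tau^kR+\Einit\big),
\end{multline}
where $\Lambda=\sqrt{1+\omega}$ and $C_k$ depends only on $k$.
\end{theorem}

\begin{proof}
We reduce the assertion to the stability estimate of Theorem~\ref{thm:stab} below. For $\ell\le n\le N$, let $e^n$, $\check e^n$, and $\hat e^n$ be the differences between $p(t^n)$ and $p^n$, $\check p^n$, and $\hat p^n$. For $n<\ell$, we set these three sequences to zero and store the starting errors in $\iota^n\coloneqq p(t^n)-p^n$, with $\iota^n\coloneqq0$ for $n\ge\ell$. By~\eqref{eq:scheme:c},
\begin{equation}\label{eq:eu}
  u(t^n)-u^n=\cA^{-1}\cD^*(\hat e^n+\iota^n),\qquad 0\le n\le N.
\end{equation}
With $y\coloneqq\cD u+\cC p$, we define the defects
\[
  r^n\coloneqq D^k\big(p(t^n)-\iota^n\big),\qquad
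  z^n\coloneqq\delta(\Delta)\big(y(t^n)-\cE\iota^n\big)-\tau\dot y(t^n)
\]
for $\ell\le n\le N$, and $r^n\coloneqq0$, $z^n\coloneqq0$ for $n<\ell$. Then~\eqref{eq:scheme} and~\eqref{eq:eu} give, for all $n\le N$,
\begin{equation}\label{eq:error}
\begin{gathered}
  \Theta(\Delta)(\check e^n-e^n)=r^n-D^ke^n,\qquad
  \Theta(\Delta)(\hat e^n-\check e^n)=\rho\,(r^n-D^k\check e^n),\\
  \delta(\Delta)\big(\cC e^n+\cM\hat e^n\big)+\tau\cB e^n=z^n .
\end{gathered}
\end{equation}
For $n>N$, we set $r^n\coloneqq r^N$ and $z^n\coloneqq0$ and continue the errors by~\eqref{eq:error}.

Taylor's formula with integral remainder and Lemma~\ref{lem:delta} yield $\|D^kp(t^n)\|_\cE\le\tau^kR$ as well as
\begin{align*}
  \|D^{k+1}p(t^n)\|_\cE&\lesssim\tau^k\int_{t^{n-k-1}}^{t^n}\|p^{(k+1)}\|_\cE\dd t &&(\ell<n\le N),\\
  \|\delta(\Delta)y(t^n)-\tau\dot y(t^n)\|_*&\lesssim\tau^k\int_{t^{n-\ell}}^{t^n}\|y^{(k+1)}\|_*\dd t &&(\ell\le n\le N).
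\end{align*}
Together with~\eqref{eq:dual}, this shows
\begin{equation}\label{eq:defects}
  \sup_n\|r^n\|_\cE+\sum_n\big(\|Dr^n\|_\cE+\|z^n\|_*\big)\lesssim\tau^kR+\Einit .
\end{equation}

In terms of power series, the first line of~\eqref{eq:error} says $\check e=(1-X)e+r/\Theta$ and $\hat e=(1-\rho X)\check e+\rho r/\Theta$. Hence
\begin{equation}\label{eq:ehat}
  \hat e=\gamma e+(1+\rho-\rho X)\,r/\Theta .
\end{equation}
Inserting this into the second line and using $\delta=(1-\zeta)\eta$, we obtain
\[
  \Theta\,\cK e=w,\qquad w\coloneqq\Theta z-\eta\,(1+\rho-\rho X)\,\cM\,(1-\zeta)r .
\]
By~\eqref{eq:dual}, \eqref{eq:l1}, and~\eqref{eq:defects}, we have $\sum_n\|w^n\|_*\lesssim\tau^kR+\Einit$. Theorem~\ref{thm:stab} now bounds the two pressure terms in~\eqref{eq:main}, and also $\sup_n\|(\gamma e)^n\|_\cE$, by a multiple of $\Lambda^k(\tau^kR+\Einit)$. The coefficients of the last term in~\eqref{eq:ehat} obey the same bound by~\eqref{eq:l1} and~\eqref{eq:defects}. Finally, \eqref{eq:eu} gives $\|u(t^n)-u^n\|_a=\|\hat e^n\|_m\le\|\hat e^n\|_\cE$ for $n\ge\ell$.
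\end{proof}

\begin{remark}[Starting values]
Like any multistep method of order $k$, the scheme needs $\Einit=\cO(\tau^k)$. For $k=2$, we may take $p^0=p(0)$ and compute $p^1$ by one implicit Euler step, as in~\cite{AMU24}. Indeed, $(\cE+\tau\cB)\iota^1=y(\tau)-y(0)-\tau\dot y(\tau)$, and testing with $\iota^1$ gives $\Einit\le\tau^2R/2$.
\end{remark}

\subsection{Robustness in the material parameters}
For the concrete system~\eqref{eq:biot}, the operator $\cM$ is also bounded from below, and a known part of it can be treated implicitly. Let $\bar q$ be the mean value of $q$. There is $\beta\in(0,1)$, depending only on $\Omega$, such that
\[
  \sup_{v\in\V\setminus\{0\}}\frac{(\nabla\cdot v,q)}{\|\nabla v\|_{L^2}}\ge\beta\,\|q-\bar q\|_{L^2}\qquad\text{for all }q\in L^2(\Omega);
\]
see~\cite[Ch.~I]{GR86}. We define the fixed-stress type operator
\[
  \langle\cS p,q\rangle\coloneqq\frac{\alpha^2\beta^2}{2\mu+\lambda}\,(p-\bar p,\,q-\bar q),
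\]
which is a multiple of the identity up to a term of rank one.

\begin{corollary}\label{cor:robust}
Consider~\eqref{eq:biot} with a solution as in Theorem~\ref{thm:main}. Use $\Lambda=1/\beta$ in~\eqref{eq:theta}, and replace $\cC p^n$ in~\eqref{eq:scheme:d} by $\cC p^n+\cS(p^n-\hat p^n)$. Then~\eqref{eq:main} holds with $\Lambda=1/\beta$. In particular, the error constant is independent of $\lambda$, $\mu$, $\alpha$, $M$, $\kappa/\nu$, and $T$.
\end{corollary}

\begin{proof}
By~\eqref{eq:korn}, the definition of $\beta$, and $(\nabla\cdot v,1)=0$, we have $\cS\le\cM\le\beta^{-2}\cS$ in the sense of quadratic forms. Hence $\widetilde\cC\coloneqq\cC+\cS$ and $\widetilde\cM\coloneqq\cM-\cS$ satisfy
\[
  0\le\widetilde\cM\le(\beta^{-2}-1)\,\widetilde\cC,\qquad \widetilde\cC+\widetilde\cM=\cE .
\]
Since $p^n-\hat p^n=\hat e^n-e^n$, the errors satisfy~\eqref{eq:error} with $(\widetilde\cC,\widetilde\cM)$ in place of $(\cC,\cM)$ and with the same defects. We conclude as before, applying Theorem~\ref{thm:stab} to this pair with $\omega=\beta^{-2}-1$ and using $\cC\le\widetilde\cC$.
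\end{proof}

\section{Convergence Analysis}\label{sec:analysis}
This section proves the stability estimate for the symbol~\eqref{eq:K}. Here, $\cB$ and $\cC$ are as in Section~\ref{sec:abstract}, and $\cM$ may be any symmetric operator with $0\le\cM\le\omega\,\cC$. No commutativity is assumed. All spaces are complexified, and the duality pairing is extended bilinearly. On the unit circle, we write
\[
  \zeta=\ee^{-\ii\xi},\qquad |\xi|\le\pi,\qquad W\coloneqq1+\Lambda|\xi|,
\]
and note that $W\lesssim\Lambda$. All scalar functions have real coefficients, so it suffices to study them for $\xi\ge0$.

\begin{lemma}\label{lem:h}
For $0<\xi\le\pi$, the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Theta|\simeq(W/\Lambda)^k$, \ $|1-\gamma|\lesssim\Lambda\xi$, \ and \ $|\gamma|+|h|\lesssim W^{-1}$.
\item If $2/\Lambda\le\xi\le\pi/2$, then $-\im h\gtrsim W^{-1}$.
\item $\re h\gtrsim W^{-2}$ and $|h|\gtrsim W^{-1}$.
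\item If $\im h>0$, then $k\ge3$, $\xi<1/2$, and $\arg h<\pi/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|1-\theta_j\zeta|^2=(1-\theta_j)^2+\theta_j|1-\zeta|^2$ and $\theta_j\ge1/3$, so that $|1-\theta_j\zeta|\simeq W/\Lambda$. By~\eqref{eq:chi}, this gives $|\chi_j|\lesssim\min\{1,\Lambda\xi\}$ and $|1-\chi_j|\lesssim W^{-1}$. The same bounds follow for $X$. Now (i) results from~\eqref{eq:gamma} and $h=\Lambda^{-1}+(1-\Lambda^{-1})(1-X)$.

For the other claims, set $s\coloneqq\Lambda^{-1}\cot(\xi/2)$ and $\psi_j\coloneqq\arctan(2^{-j}s)\in[0,\pi/2)$. Using $(1-\zeta)/(1+\zeta)=\ii\tan(\xi/2)$, we compute
\[
  \chi_j=\frac{1+2^{-j}\Lambda^{-1}}{1-\ii\,2^{-j}s}=\big(1+2^{-j}\Lambda^{-1}\big)\,\ee^{\ii\psi_j}\cos\psi_j .
\]
Therefore,
\begin{equation}\label{eq:polar}
  h=1-G\,\ee^{\ii\Psi}\prod_{j=1}^k\cos\psi_j,\qquad
  \Psi\coloneqq\sum_{j=1}^k\psi_j,\qquad
  G\coloneqq(1-\Lambda^{-1})\prod_{j=1}^k\big(1+2^{-j}\Lambda^{-1}\big),
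\end{equation}
and $1-\Lambda^{-1}\le G\le\exp(-2^{-k}\Lambda^{-1})$. We will use that $s\le2/(\Lambda\xi)$ always, and that $s\ge1/(\Lambda\xi)\ge W^{-1}$ for $\xi\le\pi/2$.

In the situation of (ii), we have $\psi_1\le\Psi\le s\le1$ and $G\ge1-\pi/4$. Thus \eqref{eq:polar} gives $-\im h\gtrsim\sin\Psi\gtrsim s\ge W^{-1}$.

For (iii), let first $\xi\ge\pi/2$. Then $\re h\ge1-G\gtrsim\Lambda^{-1}\ge W^{-1}$, which implies both bounds. For $\xi\le\pi/2$, we have
\[
  \re h\ge1-\cos\psi_1\ge\tfrac12\sin^2\psi_1=\frac1{2(1+4s^{-2})}\ge\frac1{8W^2}.
\]
This also bounds $|h|$ if $\xi\le2/\Lambda$, because then $W\le3$. The remaining range is covered by (ii).

Finally, $\im h>0$ forces $\Psi>\pi$ and hence $k\ge3$. It also forces $s>4$, since otherwise
\[
  \Psi\le\arctan2+\arctan1+\arctan\tfrac12+\sum_{j\ge4}2^{2-j}=\tfrac{3\pi}4+\tfrac12<\pi .
\]
Consequently, $\xi<1/2$ and $|1-h|\le\cos\psi_1\cos\psi_2<1/\sqrt{10}<\sin(\pi/8)$. This proves (iv).
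\end{proof}

For $x\in\Q$, we split the energy into the two nonnegative numbers
\[
  c_x\coloneqq\|x\|_c^2-\omega^{-1}\|x\|_m^2,\qquad m_x\coloneqq\Lambda^2\omega^{-1}\|x\|_m^2 .
\]
They satisfy $c_x+m_x=\|x\|_\cE^2$ and $c_x+\Lambda^{-2}m_x=\|x\|_c^2$. By~\eqref{eq:square},
\begin{equation}\label{eq:form}
  \langle\cK(\zeta)x,\bar x\rangle=\delta\,c_x+\delta h^2\,m_x+\tau\|x\|_b^2,\qquad|\zeta|\le1 .
\end{equation}
On the unit circle, we work with the frequency-dependent norm
\[
  \tn{x}^2\coloneqq|\xi|\,\big(\|x\|_c^2+W^{-2}\|x\|_\cE^2\big)+\tau\|x\|_b^2 .
\]
Since $|\delta|\simeq|\xi|$ and $|h|\simeq W^{-1}\gtrsim\Lambda^{-1}$, we have
\begin{equation}\label{eq:equiv}
  \tn{x}^2\simeq|\delta|\,\big(c_x+|h|^2m_x\big)+\tau\|x\|_b^2 .
\end{equation}

\begin{lemma}\label{lem:resolvent}
The operator $\cK(\zeta)\colon\Q\to\Q^*$ is invertible for $|\zeta|\le1$, and its inverse is analytic in a neighborhood of the closed unit disk. On the unit circle with $\xi\neq0$,
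\begin{equation}\label{eq:resolvent}
  \tn{\cK^{-1}w}\lesssim W^2\,|\xi|^{-1/2}\,\|w\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\xi\le\pi$. The numbers $1$, $\delta$, and $\delta h^2$ have the arguments $0$, $\arg\delta$, and $\arg\delta+2\arg h$, where $|\arg h|<\pi/2$. If $\arg h\le0$, these lie in an interval of length $\max\{\arg\delta,2|\arg h|\}$. If $\arg h>0$, they lie in $[0,\frac{2\pi}3+\frac\pi4]$ by Lemmas~\ref{lem:delta} and~\ref{lem:h}(iv). In both cases, the three numbers lie in a sector of half-angle $\phi<\pi/2$ with
\[
  \cos\phi\ge\min\Big\{\cos\frac\vartheta2,\ \cos\frac{11\pi}{24},\ \frac{\re h}{|h|}\Big\}\gtrsim W^{-1}.
\]
Projection onto the bisector gives, for all $\epsilon\in[0,1]$,
\begin{equation}\label{eq:sector}
  \big|\epsilon\,\delta\,(c_x+h^2m_x)+\tau\|x\|_b^2\big|\gtrsim W^{-1}\Big(\epsilon\,|\delta|\,(c_x+|h|^2m_x)+\tau\|x\|_b^2\Big).
\end{equation}
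This extends to $\xi<0$ by conjugation and is trivial for $\xi=0$.

Fix $x\ne0$. The function of $\zeta$ on the left of~\eqref{eq:sector} is analytic near the closed disk and has no zero on the circle. Its number of zeros in the disk is therefore independent of $\epsilon$, and it is zero for $\epsilon=0$. The minimum modulus principle for $\epsilon=1$ gives
\[
  |\langle\cK(\zeta)x,\bar x\rangle|\gtrsim\Lambda^{-1}\tau\|x\|_b^2\qquad\text{for }|\zeta|\le1.
\]
Invertibility follows from the Lax--Milgram lemma, and analyticity is inherited from $\cK$. For $x=\cK^{-1}w$, the estimates~\eqref{eq:equiv} and~\eqref{eq:sector} yield
\[
  \tn{x}^2\lesssim W\,|\langle w,\bar x\rangle|\le W\|w\|_*\|x\|_\cE\le W^2|\xi|^{-1/2}\|w\|_*\tn{x}.\qedhere
\]
\end{proof}

\begin{theorem}[Stability]\label{thm:stab}
Let $\tau>0$, let $w^n\in\Q^*$ be real with $\sum_n\|w^n\|_*<\infty$, and let $e=\Theta^{-1}\cK^{-1}w$. Then
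\[
  \sup_n\Big(\|e^n\|_c+\|(\gamma e)^n\|_\cE\Big)+\Big(\tau\sum_n\|e^n\|_b^2\Big)^{1/2}\lesssim\Lambda^k\sum_n\|w^n\|_* .
\]
\end{theorem}

\begin{proof}
The left-hand side, which we denote by $[e]$, is a norm, and it does not change when $e$ is multiplied by $\zeta$. It thus suffices to consider a single real functional $w$ with $\|w\|_*\le1$ and to prove $[x/\Theta]\lesssim\Lambda^k$ for $x(\zeta)\coloneqq\cK(\zeta)^{-1}w$.
\medskip

\textbf{Step 1: comparison with the implicit Euler scheme.}
Let $\cK_\circ(\zeta)\coloneqq(1-\zeta)\cE+\tau\cB$, which is invertible on the closed disk, and let $x_\circ\coloneqq\cK_\circ^{-1}w$. The coefficients of $x_\circ$ satisfy $(\cE+\tau\cB)x_\circ^0=w$ and $(\cE+\tau\cB)x_\circ^n=\cE x_\circ^{n-1}$. Testing with $x^n_\circ$ gives
\[
  \|x_\circ^0\|_\cE^2+\tau\|x_\circ^0\|_b^2\le1,\qquad
  \|x_\circ^n\|_\cE^2+2\tau\|x_\circ^n\|_b^2\le\|x_\circ^{n-1}\|_\cE^2 .
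\]
By~\eqref{eq:l1} and Young's convolution inequality, $[x_\circ/\Theta]\lesssim\Lambda^k$. On the circle, $\re(1-\zeta)\ge0$ implies $|\xi|\|x_\circ\|_\cE^2+\tau\|x_\circ\|_b^2\lesssim|\langle w,\bar x_\circ\rangle|\le\|x_\circ\|_\cE$, and hence
\begin{equation}\label{eq:euler}
  \|x_\circ\|_\cE\lesssim|\xi|^{-1},\qquad\tn{x_\circ}\lesssim|\xi|^{-1/2}.
\end{equation}

\textbf{Step 2: dyadic decomposition.}
It remains to treat $v\coloneqq x-x_\circ$. For $j\in\mathbb Z$, set
\[
  \Gamma_j\coloneqq\{\xi\in[-\pi,\pi]:2^j\le\Lambda|\xi|<2^{j+1}\},\qquad
  V_j^2\coloneqq\int_{\Gamma_j}\tn{v}^2\dd\xi .
\]
Lemma~\ref{lem:h}(i) gives $\|v\|_c+|\gamma|\|v\|_\cE\lesssim|\xi|^{-1/2}\tn v$. We apply Cauchy's formula to the first two terms of $[v/\Theta]$ and Parseval's identity to the third. Since $\int_{\Gamma_j}|\xi|^{-1}\dd\xi\le2\log2$, we get
\begin{equation}\label{eq:dyadic}
  [v/\Theta]\lesssim\int_{-\pi}^\pi\frac{\tn v}{|\Theta|\,|\xi|^{1/2}}\dd\xi+\Big(\int_{-\pi}^\pi\frac{\tn v^2}{|\Theta|^2}\dd\xi\Big)^{1/2}
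  \lesssim\Lambda^k\sum_{j\in\mathbb Z}\min\{1,2^{-jk}\}\,V_j .
\end{equation}
For $j\le0$, we use
\[
  v=\cK^{-1}(\cK_\circ-\cK)x_\circ,\qquad \cK_\circ-\cK=(1-\zeta-\delta)\,\cE+\delta\,(1-\gamma)\,\cM .
\]
Both scalar factors are $\lesssim\Lambda\xi^2$ in modulus, so $\|(\cK_\circ-\cK)x_\circ\|_*\lesssim\Lambda|\xi|$ by~\eqref{eq:euler}. As $W\le3$ on $\Gamma_j$, estimate~\eqref{eq:resolvent} gives $\tn v\lesssim\Lambda|\xi|^{1/2}$ and thus $V_j\lesssim2^j$.

For $j\ge1$, we have $W\simeq2^j$ on $\Gamma_j$, and~\eqref{eq:resolvent} and~\eqref{eq:euler} give $V_j\lesssim2^{2j}$. If $k\ge3$, the sum in~\eqref{eq:dyadic} is therefore $\lesssim1$, and the proof is complete.
\medskip

\textbf{Step 3: the case $k=2$.}
We improve the last bound to $V_j\lesssim2^{3j/2}$ for $j\ge1$, which suffices in~\eqref{eq:dyadic}. For BDF-$2$ and $0<\xi\le\pi$,
\[
  \re\delta=(1-\cos\xi)^2,\qquad\im\delta=(2-\cos\xi)\sin\xi ,
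\]
and $\im h\le0$ by Lemma~\ref{lem:h}(iv). Both terms in $\re(\delta h)=\re\delta\,\re h-\im\delta\,\im h$ are thus nonnegative. Moreover, $\re(\delta h)\gtrsim\xi W^{-2}$ for $\xi\ge2/\Lambda$. This follows from Lemma~\ref{lem:h}(ii) if $\xi\le\pi/2$, and from Lemma~\ref{lem:h}(iii) otherwise.

Consider the analytic function $F(\zeta)\coloneqq\delta(\zeta)h(\zeta)\langle w,x(\zeta)\rangle$. Since $w$ is real, $\langle w,x\rangle$ is the complex conjugate of~\eqref{eq:form}. On the circle, this gives
\[
  \re F=|\delta|^2\,\re h\,\big(c_x+|h|^2m_x\big)+\re(\delta h)\,\tau\|x\|_b^2\ge0 .
\]
On $\Gamma_j$ with $j\ge1$, Lemma~\ref{lem:h}(iii) and~\eqref{eq:equiv} even yield
\[
  \re F\gtrsim|\xi|W^{-2}\tn x^2\gtrsim\Lambda^{-1}2^{-j}\tn x^2 .
\]
If $\Gamma_j$ is not empty, then $\zeta_j\coloneqq1-2^j/(4\Lambda)$ lies in $[1-\pi/4,1)$. The Poisson kernel for $\zeta_j$ is at least $(1-\zeta_j)/((1-\zeta_j)^2+\xi^2)$, which is $\gtrsim\Lambda2^{-j}$ on $\Gamma_j$. Poisson's formula therefore implies
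\begin{equation}\label{eq:poisson}
  \int_{\Gamma_j}\tn x^2\dd\xi\lesssim2^{2j}F(\zeta_j).
\end{equation}
At the real point $\zeta_j$, the vector $x$ is real, $\delta>0$, and $\chi_1,\chi_2\in(0,1)$. Hence
\[
  1\ge h\ge1-\chi_1\ge\frac{(1-\theta_1)\,\zeta_j}{(1-\theta_1)+(1-\zeta_j)}\gtrsim2^{-j}.
\]
By~\eqref{eq:form}, we have $\delta h^2\|x\|_\cE^2\le\langle w,x\rangle\le\|x\|_\cE$ at this point. It follows that $\langle w,x\rangle\le1/(\delta h^2)$ and $F(\zeta_j)\le1/h(\zeta_j)\lesssim2^j$. With~\eqref{eq:poisson} and~\eqref{eq:euler}, we arrive at $V_j^2\lesssim2^{3j}$.
\end{proof}

\section{Sharpness of the Error Bound}\label{sec:lower}
We now show that the factor $\Lambda^k$ in Theorem~\ref{thm:main} is a price of decoupling itself.

\subsection{Decoupled methods}
It is enough to specify how a method acts on problems with $\Q=\cH$, $f=0$, and $p(0)=0$. We keep track of a closed subspace $Y\subseteq\Q$ of pressures that the method is able to form. A \emph{flow step} replaces $Y$ by the smallest closed subspace that contains $Y$ and is invariant under $\cC^{-1}\cB$. A \emph{mechanics step} does the same with $\cC^{-1}\cM$.

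We call a method \emph{decoupled with $J$ sweeps} if $p^n\in Y_n$ for all $n$, where $Y_0=\{0\}$ and $Y_n$ arises from the closed span of $Y_{n-1}$ and $\{\cC^{-1}g(t):t\le t^n\}$ by at most $2J$ such steps. Multistep methods may in addition be given exact starting values at times up to $T/2$.

This definition allows arbitrary functions of either operator, unlimited memory, and coefficients that depend nonlinearly on the data. Scheme~\eqref{eq:scheme} is decoupled with one sweep. So are the schemes of Section~\ref{sec:known}. The class also contains $J$ drained, fixed-strain, fixed-stress, or undrained iterations per step, with any relaxation and with stabilization terms that are multiples of $\cC$ or $\cD^*\cC^{-1}\cD$. For the undrained split, this follows from
\[
  (\cA+\epsilon\,\cD^*\cC^{-1}\cD)^{-1}\cD^*=\cA^{-1}\cD^*(1+\epsilon\,\cC^{-1}\cM)^{-1},\qquad \epsilon\ge0.
\]

\subsection{Lower bound}
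\begin{theorem}[Optimality]\label{thm:lower}
For every $k\ge2$, there are $c_k,c_k'>0$ with the following property. Let $\omega\ge1$, let $J$ be an integer with $1\le J\le\Lambda$, and let $T=N\tau\ge c_k'\Lambda\tau/J$. Then there is a problem satisfying the assumptions of Theorem~\ref{thm:main}, with $R>0$ and a solution that vanishes on $[0,T/2]$, for which every decoupled method with $J$ sweeps has the error
\[
  \|p(T)-p^N\|_c\ge c_k\,\Big(\frac{\Lambda\tau}J\Big)^k R .
\]
\end{theorem}

\begin{proof}
Let $\V=\Q=\cH$ be the space of square-summable sequences $(q_i)_{i\ge1}$, identified with its dual, and let $a=c$ be its inner product. With $\tau_*\coloneqq\Lambda\tau/(12J)$, we define $d$ and $\cB\coloneqq\cB_1/\tau_*$ by
\[
  d(u,q)=\sqrt{\frac\omega2}\,\sum_{i\ge1}u_i\,(q_{2i-1}-q_{2i}),\qquad
  \langle\cB_1q,q\rangle=\|q\|_c^2+\frac\omega2\sum_{i\ge1}(q_{2i}-q_{2i+1})^2 .
\]
Then $\|q\|_m^2=\frac\omega2\sum_i(q_{2i-1}-q_{2i})^2$, so~\eqref{eq:omega} holds. Let $U_i$ be the span of the first $i$ unit vectors. It is invariant under $\cM$ for even $i$ and under $\cB$ for odd $i$. Thus a flow or mechanics step turns a subspace of $U_i$ into a subspace of $U_{i+1}$.
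\medskip

\textbf{Step 1: a localized source with a widely spread response.}
Let $v$ be the vector with $\|v\|_c=1$ and entries proportional to $\rho^i$, with $\rho$ from~\eqref{eq:theta}. Since $\omega(1-\rho)^2=4\rho$, we have $\|v\|_\cE^2\le1+2\rho\le3$ and
\[
  \big((\cE+\cB_1)v\big)_i=2v_i+\frac\omega2\,(2v_i-v_{i-1}-v_{i+1})=0\qquad\text{for }i\ge2 .
\]
Hence $g_1\coloneqq(\cE+\cB_1)v\in U_1$. The operator $S\coloneqq\cE^{-1}\cB_1$ is self-adjoint and nonnegative for the inner product of $\cE$. Define $P(s)\coloneqq0$ for $s\le0$ and
\[
  P(s)\coloneqq\int_0^s(s-s')^{k+1}\,\ee^{-s'S}(1+S)v\dd s'\qquad\text{for }s\ge0 .
\]
Then $\cE P'+\cB_1P=s_+^{k+1}g_1$ and $\int_0^\infty\ee^{-s}P(s)\dd s=(k+1)!\,v$. For $\varsigma\ge0$, we have $\int_0^s\ee^{-s'\varsigma}(1+\varsigma)\dd s'\le1+s$. The spectral theorem thus gives
\begin{equation}\label{eq:P}
  \|P(s)\|_\cE\le\sqrt3\,(1+s)\,s^{k+1},\qquad\|P^{(k+1)}(s)\|_\cE\lesssim1+s\qquad\text{for }s\ge0.
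\end{equation}
Choose $s_*>0$, depending only on $k$, so large that
\[
  \sqrt3\int_{s_*}^\infty\ee^{-s}(1+s)\,s^{k+1}\dd s\le\epsilon_*\coloneqq\ee^{-9-s_*/2}.
\]
Let $i_*\coloneqq\lfloor\Lambda(3+s_*/6)\rfloor$, and let $\Pi$ be the orthogonal projection onto the complement of $U_{i_*}$. Because $\Lambda^2\ge2$,
\[
  \Lambda\log\frac1\rho=2\sum_{j\ge0}\frac{\Lambda^{-2j}}{2j+1}\le\frac83<3,
  \qquad\text{and so}\qquad\|\Pi v\|_c=\rho^{i_*}\ge\epsilon_* .
\]
It follows that
\[
  2\epsilon_*\le(k+1)!\,\|\Pi v\|_c\le\int_0^\infty\ee^{-s}\|\Pi P(s)\|_c\dd s\le\max_{0\le s\le s_*}\|\Pi P(s)\|_c+\epsilon_* .
\]
Hence there is $s_0\in(0,s_*]$ with $\|\Pi P(s_0)\|_c\ge\epsilon_*$.
\medskip

\textbf{Step 2: the problem.}
Set $c_k'\coloneqq s_*/6$ and $t_0\coloneqq T-s_0\tau_*$, so that $t_0\ge T/2$. The functions $p(t)\coloneqq P((t-t_0)/\tau_*)$ and $u\coloneqq\cA^{-1}\cD^*p$ solve~\eqref{eq:abstract} with
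\[
  f=0,\qquad g(t)=\tau_*^{-k-2}\,(t-t_0)_+^{k+1}\,g_1 .
\]
By~\eqref{eq:P} and $\|u^{(j)}\|_a=\|p^{(j)}\|_m$, we have $R\lesssim\tau_*^{-k}$. Moreover, $R>0$ because $p$ vanishes near $t=0$ but $p(T)\ne0$.

For any decoupled method, $Y_n=\{0\}$ as long as $t^n\le t_0$. At most $s_*\tau_*/\tau+1$ time steps remain, and $g$ takes values in $U_1$. Therefore $p^N\in U_i$ for some
\[
  i\le1+2J\Big(\frac{s_*\Lambda}{12J}+1\Big)\le\Lambda\Big(3+\frac{s_*}6\Big).
\]
This means $\Pi p^N=0$, and we conclude $\|p(T)-p^N\|_c\ge\|\Pi P(s_0)\|_c\ge\epsilon_*\gtrsim\tau_*^kR$.
\end{proof}

\begin{remark}[Error versus work]
A method with $J$ sweeps per step performs $n_{\mathrm{sw}}=JT/\tau$ sweeps in total, and the lower bound reads $c_k(\Lambda T/n_{\mathrm{sw}})^kR$. By Theorem~\ref{thm:main}, scheme~\eqref{eq:scheme} with exact starting values attains this rate with $J=1$. The statement concerns the worst case over the abstract class~\eqref{eq:abstract}. Corollary~\ref{cor:robust} shows that further structure can be exploited.
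\end{remark}

\section{Conclusions}
A damped extrapolation makes semi-explicit schemes of every order $k\ge2$ convergent for all coupling strengths and all step sizes. The error behaves like $(\sqrt{1+\omega}\,\tau)^k$, which is the best possible for a decoupled method up to a constant depending on $k$. The scheme needs an upper bound for $\omega$, which the material parameters provide. We have not optimized the parameters $\theta_j$ or the constant $C_k$, and we report no numerical experiments. Where~\eqref{eq:weak} holds, the Lagrange extrapolation has the smaller truncation error. The formulas for $k\ge7$ use very many steps and only serve to show that there is no order barrier. Variable step sizes and nonlinear permeabilities are not covered by the present analysis.

\appendix
\section{Proof of Lemma~\ref{lem:delta}}\label{app}
The inequality $\delta(0)>0$ follows from $\varphi(0)>0$. The order condition holds for BDF-$k$, which is the truncated series of $-\log\zeta$ in powers of $1-\zeta$. It carries over to $k\ge7$, since $Z(1)=1$ implies $\varphi=1-\zeta+\cO((1-\zeta)^{k+1})$.

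Let $\zeta=\ee^{-\ii\xi}$ with $0<\xi\le\pi$, so that $\arg(1-\zeta)=(\pi-\xi)/2$. Whenever $|\varphi|\le1/2$, we obtain from~\eqref{eq:delta} that
\begin{equation}\label{eq:eta}
  |\eta-1|\le\frac{|\varphi|}{2(1-|\varphi|)}\le|\varphi|,\qquad\text{and hence}\qquad|\arg\eta|\le\arcsin|\varphi|\le\frac\pi6 .
\end{equation}

Let $k\ge7$. Then $|Z|\le1$, and therefore
\[
  |\varphi|\le2^k\,|(1-\zeta)Z|=2^k\,\frac{|1+\zeta|\,|1-\zeta^L|}{2L}\le\frac12\cos\frac\xi2 .
\]
By~\eqref{eq:eta}, we get $|\eta|\simeq1$ and $|\arg\eta|\le\min\{\pi/6,(\pi-\xi)/2\}$. Thus $0\le\arg\delta\le2\pi/3$, and all claims follow.

Now let $k\le6$. For $\xi\le1/2$, we have $|\varphi|\le\xi\le1/2$, and~\eqref{eq:eta} gives $\arg\delta\le2\pi/3$. We also have $\delta(-1)>0$ and $\delta/(\ii\xi)\to1$ as $\xi\to0$. By compactness, it remains to show $\im\delta>0$ for $0<\xi<\pi$. With $z\coloneqq2-2\cos\xi>0$, the number $\varphi=1-\zeta$ satisfies $\varphi^2=z\varphi-z$. This gives $60\im\delta=P_k(z)\sin\xi$ with
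\begin{align*}
  P_2&=60+30z, & P_3&=60+10z+20z^2,\\
  P_4&=60+10z-10z^2+15z^3, & P_5&=60+10z+2z^2-21z^3+12z^4,
\end{align*}
and
\[
  P_6=60+10z+2z^2+9z^3-28z^4+10z^5 .
\]
For $z\le1$, the constant term outweighs the negative term in each case. For $z\ge1$, the positivity of $P_2$, $P_3$, and $P_4$ is evident. For $P_5$, it follows from $3z^3(4z-7)\ge-9\,(7/4)^3>-60$. Finally,
\[
  P_6=(z-2)^2\,(10z^3+12z^2+17z+22)+30z-28>0\qquad\text{for }z\ge1 .\eqno\qed
\]

\end{document}
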